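\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Rigidity for negative exponents]{A short proof of rigidity for global minimizers of the Alt-Phillips functional of negative exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Silva and Savin proved that the global minimizers $u\ge 0$ of
$$\int \left(|\nabla u|^2+u^{-\gamma}\chi_{\{u>0\}}\right)dx,\qquad \gamma\in(0,2),$$
are one-dimensional when $n\le 7$ and $\gamma$ is near $2$, and when $n\le4$ and $\gamma$ is near $0$. We give a simpler proof, based on the sharp bound $|\nabla u|^2\le u^{-\gamma}$ and on a single linearization at the point where $u$ is least flat. It needs no density estimates, monotonicity formula for a limiting Dirichlet-perimeter energy, or uniform improvement of flatness.
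\end{abstract}

\maketitle

\section{Introduction}

This note concerns nonnegative minimizers of energies of the form
$$\int_\Omega \left(|\nabla u|^2+W(u)\right)dx,$$
where $W$ is a power. The choice $W(t)=t^+$ leads to the obstacle problem, and $W(t)=\chi_{\{t>0\}}$ to the one-phase problem of Alt and Caffarelli \cite{AC}. Both belong to the family $(t^+)^\beta$, $\beta\in[0,2)$, treated by Alt and Phillips \cite{AP}. In all these problems the regularity of the free boundary $F(u):=\p\{u>0\}$ is governed by the global minimizers.

The theory for negative powers,
\begin{equation}\label{E}
\mathcal E_\gamma(u,\Omega):=\int_\Omega\left(|\nabla u|^2+u^{-\gamma}\chi_{\{u>0\}}\right)dx,\qquad\gamma\in(0,2),\quad \Omega\subset\R^n,
\end{equation}
is due to De Silva and Savin. They showed in \cite{DS1} that $F(u)$ is a $C^{1,\delta}$ hypersurface outside a closed singular set, and that this set is empty in the dimensions where all homogeneous global minimizers are one-dimensional. Carducci and Tortone \cite{CT} later proved that the regular part is $C^\infty$.

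As $\gamma\to0$ the energy approaches the Alt-Caffarelli functional $\mathcal E_0$, and as $\gamma\to 2$ a multiple of it approaches the perimeter of $\{u>0\}$. In \cite{DS3}, De Silva and Savin used these two limits to classify global minimizers (Theorem \ref{TM} below), and obtained the following consequence.

\begin{thm}\label{TR}
There is $\eta>0$ such that the free boundary of every minimizer of \eqref{E} is a $C^{1,\delta}$ hypersurface whenever $n\le7$ and $2-\eta<\gamma<2$, or $n\le 4$ and $0<\gamma<\eta$.
\end{thm}

Zahl \cite{Z} has recently shown that the restriction $n\le7$ is sharp.

The difficulty is that the local estimates for $\mathcal E_\gamma$ degenerate as $\gamma\to2$. The proof in \cite{DS3} overcomes this in two stages. First, global minimizers are shown to be flat. This uses the uniform density estimates and the $\Gamma$-convergence of \cite{DS2}, the Lipschitz regularity for the Dirichlet-perimeter functional of \cite{ACKS}, a monotonicity formula for that functional, and an iteration of barriers. Second, an improvement of flatness theorem is proved with constants independent of $\gamma$. It rests on uniform $C^{1,\alpha}$ estimates for a degenerate Neumann problem.

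We avoid these tools by working only with global minimizers, through two observations.

\smallskip

1) Global minimizers satisfy $|\nabla u|^2\le u^{-\gamma}$. Equivalently, a suitable power $w$ of $u$ is $1$-Lipschitz, whatever the exponent. Compactness is then immediate, the Dirichlet-perimeter functional never appears, and the limits are identified by comparison with explicit functions.

2) The scale invariant quantity $w|D^2w|+1-|\nabla w|^2$ measures how far $w$ is from being one-dimensional. If we linearize at a point where it is nearly maximal, the estimates needed to pass to the limit hold by construction. The limit is an entire solution, so an elementary Liouville theorem replaces the regularity theory for the linearized problem.

\smallskip

We take from the literature three basic properties of minimizers for a fixed $\gamma$, and the classification theorems for the two limiting problems. All of them are also used in \cite{DS3}. We do not recover the local uniform estimates of \cite{DS2,DS3}, which have their own interest.

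Several of the ideas have earlier sources. The gradient bound is an analogue of Modica's estimate \cite{M}, and we prove it by a two-point maximum principle, as Andrews and Xiong \cite{AX} do for equations without free boundary. The link with the perimeter comes from the Modica-Mortola inequality \cite{MM}, as in \cite{DS1}, and the averaging over radial competitors in Section 4 appears in \cite{DS2}. The truncation used for $\gamma\to0$ is taken from \cite{DS3}. So is the plan of linearizing $w$, together with the limiting linear problem, whose solutions have a harmonic trace when $\gamma\to2$. We derive this condition from domain variations, in the manner of Allard \cite{Al} and Wang \cite{Wa}. Rescaling at a nearly extremal point is a familiar device, see Simon \cite{Si}.

Section 2 contains the notation, the quoted results and the statement of the classification theorem. We prove the gradient bound in Section 3 and identify the limits of global minimizers in Section 4. The linearization is carried out in Section 5.

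\section{Main results}

A function $u\ge0$ in $H^1_{loc}(\R^n)$ is a \emph{global minimizer} if, in every ball, it has finite energy and minimizes $\mathcal E_\gamma$ among nonnegative functions with the same boundary values. The one-dimensional solution is
$$u_0(t):=\left(\frac{t^+}{\alpha}\right)^\alpha,\qquad \alpha:=\frac2{2+\gamma}.$$
Our goal is the following theorem of \cite{DS3}.

\begin{thm}\label{TM}
There is $\eta=\eta(n)>0$ with the following property. If $n\le7$ and $2-\eta<\gamma<2$, or if $n\le4$ and $0<\gamma<\eta$, then every global minimizer $u\not\equiv0$ of $\mathcal E_\gamma$ equals $u_0(x_n)$ after a rigid motion.
\end{thm}

Theorem \ref{TR} follows from it by the results of \cite{DS1} recalled above.

We define $w\ge0$ by $u=u_0(w)$, and set
$$\sigma:=2\alpha-1=\frac{2-\gamma}{2+\gamma}\in(0,1),\qquad \kappa:=\frac{1-\sigma}2.$$
Thus $\gamma\to2$ corresponds to $\sigma\to0$, and $\gamma\to0$ to $\sigma\to1$. The energy $\mathcal E_\gamma(u,\Omega)$ is a constant multiple of
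$$J_\sigma(w,\Omega):=\frac12\int_\Omega(1+|\nabla w|^2)\,d\mu,\qquad d\mu:=\sigma w^{\sigma-1}\chi_{\{w>0\}}\,dx,$$
and $J_1=\frac12\mathcal E_0$. Global minimizers of $J_\sigma$ are preserved by rigid motions and by the dilations $w(rx)/r$. We call $(x\cdot e+b)^+$, with $|e|=1$ and $b\in\R$, a \emph{half-plane solution}. We write $x=(x',x_n)$ and $\R^n_+=\{x_n>0\}$, and $\Delta'$ is the Laplacian in $x'$.

The next statement consists of Theorems 2.1, 2.2 and Proposition 4.4 of \cite{DS1}, written in terms of $w$. It involves no uniformity in $\sigma$.

\begin{prop}[\cite{DS1}]\label{basic}
Let $w$ be a global minimizer of $J_\sigma$, $\sigma\in(0,1)$.

a) $w$ is continuous. In $\{w>0\}$ it is smooth and
\begin{equation}\label{eq}
w\Delta w=\kappa\,(|\nabla w|^2-1).
\end{equation}

b) If $0\in F(w)$, then $w(x)\le L|x|$ for some $L=L(n,\sigma)$.

c) Let $B$ be a ball, $y\in F(w)\cap\p B$, and let $d$ be the distance to $\R^n\setminus B$. For no $\tau>0$ does $w\ge d+\tau d^{2-\sigma}$ hold in a neighborhood of $y$.
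\end{prop}

The restrictions on the dimension come only from the limiting problems.

\begin{thm}\label{known}
a) {\rm(\cite{S}, \cite[Chapter 17]{G})} If $n\le7$, a set which minimizes the perimeter in every ball of $\R^n$ is, up to a null set, empty, a half-space, or $\R^n$.

b) {\rm(\cite{AC,CJK,JS,We})} If $n\le4$, every global minimizer $w\not\equiv0$ of $J_1$ is a half-plane solution.
\end{thm}

Part b) is often stated for homogeneous minimizers. The general case follows by applying Weiss' formula \cite{We} between a blow-up and a blow-down, since positive constants are not global minimizers. The preprint \cite{O} extends b) to $n\le6$. With that input, our proof gives Theorem \ref{TM} for $n\le6$ and $\gamma$ near $0$ with no change.

We record two direct consequences of minimality. Let $B$ be a ball and $0\le\phi\in H^1(B)$. The energies of $\min\{w,\phi\}$ and $\max\{w,\phi\}$ add up to those of $w$ and $\phi$, hence
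\begin{equation}\label{comp}
\begin{aligned}
J_\sigma(\min\{w,\phi\},B)&\le J_\sigma(\phi,B)\qquad\text{if $\phi\le w$ on $\p B$},\\
J_\sigma(\max\{w,\phi\},B)&\le J_\sigma(\phi,B)\qquad\text{if $\phi\ge w$ on $\p B$}.
\end{aligned}
\end{equation}
Next, for a Lipschitz function $\varphi$ with compact support, the domain variation $x\mapsto x+t\varphi(x)e_j$ gives
\begin{equation}\label{stat}
\int T_j\cdot\nabla\varphi\,d\mu=0,\qquad T_j:=\frac12(1+|\nabla w|^2)\,e_j-w_j\nabla w.
\end{equation}

\section{The gradient estimate}

The result of this section is the following.

\begin{prop}\label{grad}
Every global minimizer $w$ of $J_\sigma$, $\sigma\in(0,1)$, is $1$-Lipschitz.
\end{prop}

We first prove a lower bound, which will be used again with $\sigma=0$.

\begin{lem}\label{low}
Let $\sigma\in[0,1)$. A positive solution of \eqref{eq} in $\R^n_+$ satisfies $w\ge x_n$. In particular, \eqref{eq} has no positive solution in $\R^n$.
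\end{lem}

\begin{proof}
After an arbitrarily small translation, $w$ is positive and continuous in $\{x_n\ge0\}$. Given $a\in(0,1)$, choose $\delta>0$ with $\delta(n+\delta)<\kappa(1-a^2)$. In $B_R^+:=B_R\cap\R^n_+$ the function
$$\psi:=x_n\left(1-|x/R|^\delta\right)$$
is positive, vanishes on the boundary, and satisfies
$$|\nabla\psi|\le1,\qquad\psi\Delta\psi\ge-\delta(n+\delta).$$
The quotient $w/\psi$ attains its minimum $t>0$ at an interior point. If $t\le a$, then at this point
$$-\delta(n+\delta)\le t^2\psi\Delta\psi\le w\Delta w\le-\kappa(1-a^2),$$
which is false. So $w\ge a\psi$, and we let $R\to\infty$ and then $a\to1$. A positive solution in $\R^n$ would satisfy $w\ge x_n+b$ for every $b$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{grad}]
Assume $w\not\equiv0$. By Lemma \ref{low} we may suppose that $0\in F(w)$, so that $w\le L|x|$. Fix $\theta\in(0,1)$. Take $b<1$ close to $1$ and then $\delta>0$ small, so that
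$$c:=\kappa(1-\theta)-(1-b)>0,\qquad \delta<1-\sqrt\theta,\qquad nL\delta<c,$$
and set
$$f(t):=\theta\left((1+t)^b-1\right),\qquad\rho(x):=\delta\sqrt{1+|x|^2}.$$
We claim that
\begin{equation}\label{two}
f(w(x))-\rho(x)\le w(y)+|x-y|\qquad\text{for all $x,y$.}
\end{equation}
The proposition follows by letting $\delta\to0$, $b\to1$ and $\theta\to1$, in this order.

Suppose that \eqref{two} fails. The set $K:=\{f(w)\ge\rho\}$ is compact, because $f(w)$ grows sublinearly. Define $g$ by
$$g(0)=0,\qquad g'(t)=(1+\tau t^{1-\sigma})^{-1/2},$$
with $\tau>0$ so small that $g(w)\ge\theta w\ge f(w)$ on $K$. Since $g(t)\le t$, the function
$$\Phi(x,y):=f(w(x))-\rho(x)-g(w(y))-|x-y|$$
is positive somewhere. The set $\{\Phi\ge0\}$ is compact, so $\Phi$ has a positive maximum at some $(x,y)$. Then $x\in K$, $w(x)>0$, and $x\ne y$ by the choice of $\tau$.

Maximality in the second variable gives
$$g(w(z))\ge d(z):=(|x-y|-|x-z|)^+\qquad\text{for all $z$}.$$
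Now $g(t)=t-\frac{\tau}{2(2-\sigma)}t^{2-\sigma}+o(t^{2-\sigma})$ as $t\to0$, so $w\ge d+\frac\tau4d^{2-\sigma}$ near $y$. By Proposition \ref{basic} c), this forces $w(y)>0$.

Hence $\Phi$ is smooth near $(x,y)$. At $y$ we have $g'(w)|\nabla w|=1$, that is $|\nabla w|^2=1+\tau w^{1-\sigma}$. Using \eqref{eq} and $g''(t)=-\kappa\tau t^{-\sigma}g'(t)^3$, we find
$$\Delta[g(w)](y)=g'\kappa\tau w^{-\sigma}+g''|\nabla w|^2=0.$$
Since $z\mapsto\Phi(x+z,y+z)$ has a maximum at $z=0$, it follows that
\begin{equation}\label{up}
\Delta[f(w)](x)\le\Delta\rho(x)\le\frac{n\delta}{|x|}.
\end{equation}
At $x$ we have $f'(w)|\nabla w|\ge1-\delta\ge\sqrt\theta$ and $0<f'\le\theta$. Thus $|\nabla w|^2\ge1/\theta$ and $f'|\nabla w|^2\ge1$, and
$$\Delta[f(w)](x)=f'\left(\kappa\,\frac{|\nabla w|^2-1}{w}-(1-b)\frac{|\nabla w|^2}{1+w}\right)\ge c\,\frac{f'|\nabla w|^2}{w}\ge\frac c{L|x|}.$$
This contradicts \eqref{up}.
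\end{proof}

By Proposition \ref{grad}, $w$ is superharmonic in $\{w>0\}$. Moreover, if $w(x)=1$ then $\frac12\le w\le\frac32$ in $B_{1/2}(x)$. Interior estimates for \eqref{eq} and scaling give
\begin{equation}\label{int}
w|D^2w|+w^2|D^3w|\le C(n)\qquad\text{in $\{w>0\}$.}
\end{equation}

\section{Compactness of global minimizers}

In the rest of the paper $w_k$ is a global minimizer of $J_{\sigma_k}$, $\mu_k$ is the associated measure, and
\begin{equation}\label{H}
\sigma_k\to\bar\sigma,\qquad\text{where either $\bar\sigma=0$ and $n\le7$, or $\bar\sigma=1$ and $n\le4$.}
\end{equation}
We pass to subsequences without relabeling. If the $w_k$ are bounded at one point, then by Proposition \ref{grad} and \eqref{int} they converge locally uniformly to a $1$-Lipschitz function $w$, and the convergence is in $C^2_{loc}(\{w>0\})$.

\begin{prop}\label{cpt}
If $w\not\equiv0$, then $w$ is a half-plane solution.
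\end{prop}

\begin{proof}[Proof when $\bar\sigma=1$]
By Theorem \ref{known} b), it is enough to show that $w$ minimizes $J_1$. Let $h\ge0$ be a competitor with $h=w$ outside $B_R$. By truncation we may assume that $h$ is bounded in $B_R$. In $B:=B_{R+1}$ set
$$\phi^\pm:=\left(h\pm(|x|-R)^+\right)^+,\qquad\phi_t^\pm:=(\phi^\pm-t)^+,\quad 0<t<\tfrac12.$$
By Fubini's theorem $J_{1/2}(\phi_t^\pm,B)<\infty$ for a.e.\ $t$. For such $t$, dominated convergence gives
$$J_{\sigma_k}(\phi_t^\pm,B)\to J_1(\phi_t^\pm,B)\le J_1(\phi^\pm,B).$$
For large $k$ we have $\phi_t^-\le w_k\le\phi_t^+$ on $\p B$, so \eqref{comp} applies. On uniformly bounded functions $J_1\le(1+o(1))J_{\sigma_k}$, and $J_1$ is lower semicontinuous. Letting $k\to\infty$ and then $t\to0$, we obtain
$$J_1(\min\{w,\phi^-\},B)\le J_1(\phi^-,B),\qquad J_1(\max\{w,\phi^+\},B)\le J_1(\phi^+,B).$$
The contributions of $B\setminus B_R$ cancel, as $\phi^-\le w\le\phi^+$ there. In $B_R$ we have $\phi^\pm=h$, and the sum of the two inequalities reads $J_1(w,B_R)+J_1(h,B_R)\le2J_1(h,B_R)$.
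\end{proof}

\begin{proof}[Proof when $\bar\sigma=0$]
We use the inequality
\begin{equation}\label{MM}
\int_B|\nabla (h^\sigma)|\,dx\le J_\sigma(h,B),
\end{equation}
which follows from $2|\nabla h|\le1+|\nabla h|^2$.

\smallskip

{\it Step 1: $w_k^{\sigma_k}\to\chi_A$ in $L^1_{loc}$, where $A$ is an open half-space or $\R^n$.}

Let $G$ be a smooth bounded open set. Let $d$ be the distance either to $\R^n\setminus G$ or to $G$, and put $\phi:=d+d^2$. The measures $\sigma t^{\sigma-1}dt$ on $[0,\infty)$ converge locally to the Dirac mass at $0$ as $\sigma\to0$. By the coarea formula, for every ball $B\supset\overline G$,
\begin{equation}\label{rec}
J_{\sigma_k}(\phi,B)\to\Per(G).
\end{equation}
Fix $B$ large. For all $k$, we have on $\p B$ that $\phi=0\le w_k$ for the first choice of $d$, and $\phi\ge w_k$ for the second.

The second choice and \eqref{comp} show that $J_{\sigma_k}(w_k,G)$, and hence $\mu_k(G)$, is bounded. By \eqref{MM}, $w_k^{\sigma_k}$ converges in $L^1_{loc}$ and a.e., and the limit is at most $1$. For $a\in(0,1)$, the density of $\mu_k$ on $\{0<w_k^{\sigma_k}<a\}$ is at least $\sigma_ka^{1-1/\sigma_k}\to\infty$. So these sets tend to zero locally in measure, and the limit is a characteristic function $\chi_A$. Up to a null set, $A$ contains $\{w>0\}$.

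We now let $k\to\infty$ in \eqref{comp} for both choices of $d$. By \eqref{MM}, \eqref{rec} and lower semicontinuity,
$$\Per(G\cap A)\le\Per(G),\qquad\Per(G\setminus A)\le\Per(G).$$
By approximation, this holds for all bounded sets $G$ of finite perimeter. Let $A'$ be a competitor which differs from $A$ in a compact subset of a ball $B$. We use the first inequality with $G=(A\cup A')\cap B$ and the second with $G=B\setminus A'$. The terms on $\p B$ cancel, and
$$\Per(A,B)\le\Per(A\cup A',B)\le\Per(A',B).$$
Step 1 follows from Theorem \ref{known} a). Since $\{w>0\}$ is open, it is contained in $A$.

\smallskip

{\it Step 2: $w>0$ in $A$.}

Suppose that $w(z)=0$ and $B_{4r}(z)\subset A$. For $t\in(3r,4r)$ let $\phi_t:=(t-|x-z|)^+$. When $k$ is large, $w_k<2r<\phi_t$ in $B_r(z)$. The first inequality in \eqref{comp} gives
$$\frac12\mu_k(B_r(z))\le J_{\sigma_k}(w_k,\{w_k<\phi_t\})\le J_{\sigma_k}(\phi_t,\{w_k<\phi_t\})=\int_{\{w_k<\phi_t\}}\p_t(\phi_t^{\sigma_k})\,dx.$$
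We integrate in $t$ and use Step 1:
$$\frac r2\,\mu_k(B_r(z))\le\int_{B_{4r}(z)}\left((4r)^{\sigma_k}-w_k^{\sigma_k}\right)^+dx\to0.$$
Let $0\le\varphi\in C_c^\infty(B_r(z))$. Testing $\Delta w_k\le0$ in $\{w_k>0\}$ with $\varphi\,(w_k^{\sigma_k}-\delta)^+$, and letting $\delta\to0$, we get
$$\int w_k^{\sigma_k}\nabla w_k\cdot\nabla\varphi\,dx\ge-\int\varphi\,|\nabla w_k|^2d\mu_k\to0.$$
Here $w_k^{\sigma_k}\to1$ in $L^1(B_r(z))$ and $\nabla w_k\to\nabla w$ weakly-$*$ in $L^\infty$. Thus $w\ge0$ is superharmonic in $B_r(z)$, and it vanishes there because $w(z)=0$. This shows that $\{w=0\}\cap A$ is open and closed in the connected set $A$. As $w\not\equiv0$, it is empty.

\smallskip

To conclude, note that $w$ is a positive solution in $A$ of \eqref{eq} with $\sigma=0$. By Lemma \ref{low}, $A\ne\R^n$, and in coordinates where $A=\R^n_+$ we have $w\ge x_n^+$. The opposite inequality holds because $w$ is $1$-Lipschitz and vanishes outside $A$.
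\end{proof}

\section{Proof of Theorem \ref{TM}}

If the theorem is false, there are global minimizers $w_k\not\equiv0$, with exponents as in \eqref{H}, which are not half-plane solutions. Let
$$\eps_k:=\sup_{\{w_k>0\}}\left(w_k|D^2w_k|+1-|\nabla w_k|^2\right).$$
This number is finite by \eqref{int}, and it is invariant under rigid motions and dilations. Both $w_k|D^2w_k|$ and $1-|\nabla w_k|^2$ lie in $[0,\eps_k]$, by Proposition \ref{grad}.

If $\eps_k=0$, then every component of $\{w_k>0\}$ is a half-space, on which $w_k$ is the distance to the boundary. There must be two of them, so $w_k=(|x_n|-a_k)^+$ with $0\le a_k\le1$, after a rigid motion and a dilation. Proposition \ref{cpt} excludes this for large $k$. We may therefore assume $\eps_k>0$.

\smallskip

{\it Step 1: Linearization at a nearly extremal point.}

After a rigid motion and a dilation, $w_k(e_n)=1$, $\nabla w_k(e_n)$ is a nonnegative multiple of $e_n$, and
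\begin{equation}\label{ext}
|D^2w_k(e_n)|+1-|\nabla w_k(e_n)|^2\ge\frac{\eps_k}2.
\end{equation}
By Proposition \ref{cpt}, $w_k\to x_n^+$ locally uniformly and in $C^2_{loc}(\R^n_+)$. Then \eqref{ext} implies $\eps_k\to0$. The functions
$$v_k:=\frac{w_k-x_n}{\eps_k}$$
satisfy $v_k(e_n)=0$ and $|\nabla v_k(e_n)|\le1$, and in $\{w_k>0\}$
\begin{equation}\label{vk}
|D^2v_k|\le\frac1{w_k},\qquad w_k\Delta v_k=(1-\sigma_k)\left(\p_nv_k+\frac{\eps_k}2|\nabla v_k|^2\right).
\end{equation}
Thus $v_k$ and $\Delta v_k$ are locally uniformly Lipschitz in $\R^n_+$. By the Schauder estimates $v_k\to v$ in $C^2_{loc}(\R^n_+)$, with
\begin{equation}\label{v}
\Delta v=(1-\bar\sigma)\frac{v_n}{x_n},\qquad|D^2v|\le\frac1{x_n},
\end{equation}
and \eqref{ext} becomes
\begin{equation}\label{nontriv}
|D^2v(e_n)|-2v_n(e_n)\ge\frac12.
\end{equation}
We will reach a contradiction by showing that $v$ is an affine function of $x'$.

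For $x\in B_R^+$ and $R\ge2$, integrate the bound on $D^2v$ along the polygonal path through $e_n$, $Re_n$, $(x',R)$ and $x$. This gives
$$|\nabla v(x)|\le2+\log R+\log(R/x_n).$$
Hence $v$ is continuous up to $\{x_n=0\}$. We extend it to $\R^n$ as an even function of $x_n$, and then
\begin{equation}\label{growth}
|v|\le CR\log R\qquad\text{in $B_R$.}
\end{equation}

From now on $R>1$ is arbitrary, $k$ is large, and constants may depend on $R$ and on the test functions, but not on $k$.

\smallskip

{\it Step 2: Convergence up to the free boundary.} We claim that
\begin{equation}\label{unif}
\sup_{B_R\cap\{w_k>0\}}|v_k-v|\to0.
\end{equation}
For each $\delta\in(0,1)$, the sets $B_{R+2}\cap\{w_k\ge\delta\}$ eventually lie in a fixed compact subset of $\R^n_+$, where $v_k\to v$ in $C^1$. Consider then $x\in B_R$ with $0<w_k(x)<\delta$. Since $|\nabla w_k|\ge\frac12$ in $\{w_k>0\}$, the gradient line of $w_k$ from $x$ can be parametrized as $p(t)$, $w_k(x)\le t\le1$, with
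$$w_k(p(t))=t,\qquad|p'(t)|\le2.$$
It stays in $B_{R+2}$. We have $|\nabla v_k(p(1))|\le C$, and so $|\nabla v_k(p(t))|\le C+2|\log t|$ by \eqref{vk}. Therefore
$$|v_k(x)-v_k(p(\delta))|\le C\delta(1+|\log\delta|),\qquad|x-p(\delta)|\le2\delta.$$
As $v$ is continuous and $\delta$ is arbitrary, \eqref{unif} follows.

In particular $|w_k-x_n|\le M\eps_k$ in $B_R\cap\{w_k>0\}$, for some $M=M(R)$. The connected set $B_R\cap\{x_n>M\eps_k\}$ contains $e_n$ and does not meet $F(w_k)$, so $w_k$ is positive on it. We conclude that
\begin{equation}\label{trap}
(x_n-M\eps_k)^+\le w_k\le(x_n+M\eps_k)^+\qquad\text{in $B_R$.}
\end{equation}

\smallskip

{\it Step 3: An energy estimate.} We claim that
\begin{equation}\label{cacc}
\int_{B_R}(1+|\nabla v_k|^2)\,d\mu_k\le C.
\end{equation}
Write $\sigma=\sigma_k$ and complete the square:
$$I(h,\Omega):=\frac\sigma2\int_{\Omega\cap\{h>0\}}h^{\sigma-1}|\nabla h-e_n|^2dx=J_\sigma(h,\Omega)-\int_\Omega\p_n(h^\sigma)\,dx.$$
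On a ball the last integral depends only on the boundary values of $h$, so $w_k$ minimizes $I$. Let $B:=B_{R+1}$, take $M=M(R+2)$ from \eqref{trap}, and set
$$\phi^\pm:=\left(x_n\pm M\eps_k(|x|-R)^+\right)^+,\qquad h:=\min\{\max\{w_k,\phi^-\},\phi^+\}.$$
Then $h=w_k$ on $\p B$ and $h=x_n^+$ in $B_R$. At each point $h$ equals one of $w_k$, $\phi^+$, $\phi^-$, hence
$$I(w_k,B)\le I(h,B\setminus B_R)\le I(w_k,B\setminus B_R)+I(\phi^+,B)+I(\phi^-,B).$$
Where $\phi^\pm>0$ we have $|\nabla\phi^\pm-e_n|\le M\eps_k$ and $\p_n\phi^\pm\ge\frac12$. Thus
$$\frac{\eps_k^2}2\int_{B_R}|\nabla v_k|^2d\mu_k=I(w_k,B_R)\le M^2\eps_k^2\sum_\pm\int_B\p_n\left((\phi^\pm)^\sigma\right)dx\le C\eps_k^2.$$
Also $\frac12\mu_k(B_R)\le I(w_k,B_R)+\int_{B_R}\p_n(w_k^\sigma)\,dx\le C$, and \eqref{cacc} is proved.

This estimate identifies the limit of the measures $\mu_k$. For $\varphi\in C_c^\infty(\R^n)$, by \eqref{cacc} and \eqref{trap},
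$$\int\varphi\,d\mu_k+O(\eps_k)=\int\varphi\,\p_nw_k\,d\mu_k=-\int w_k^{\sigma_k}\varphi_n\,dx\to-\int_{\R^n_+}x_n^{\bar\sigma}\varphi_n\,dx.$$
So $\mu_k$ converges weakly to a measure $\bar\mu$, which is the Lebesgue measure on $\R^n_+$ if $\bar\sigma=1$, and the surface measure on $\{x_n=0\}$ if $\bar\sigma=0$.

\smallskip

{\it Step 4: The boundary condition.} We claim that if $\varphi\in C_c^\infty(\R^n)$ is even in $x_n$, then
\begin{equation}\label{weak}
\int v\,\Delta'\varphi\,d\bar\mu=\bar\sigma\int_{\R^n_+}v_n\varphi_n\,dx.
\end{equation}
Since $\nabla w_k=e_n+\eps_k\nabla v_k$ and $\eps_k|\nabla v_k|\le2$, the vector fields in \eqref{stat} satisfy
$$T_n=-\eps_k\nabla v_k+O(\eps_k^2|\nabla v_k|^2),\qquad T_i=e_i+O(\eps_k|\nabla v_k|)\quad\text{for $i<n$}.$$
We test $T_n$ with $\varphi$, and $T_i$ with $v_k\varphi_i$. In view of \eqref{unif} and \eqref{cacc},
$$\int\nabla v_k\cdot\nabla\varphi\,d\mu_k=O(\eps_k),\qquad\int(\p_iv_k\,\varphi_i+v_k\varphi_{ii})\,d\mu_k=O(\eps_k).$$
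Summing the second relation over $i<n$ and subtracting the first, we find
$$\int v_k\,\Delta'\varphi\,d\mu_k=\int\p_nv_k\,\varphi_n\,d\mu_k+O(\eps_k).$$
The left side tends to $\int v\,\Delta'\varphi\,d\bar\mu$ by \eqref{unif}. On the right side, the region $\{x_n\le\delta\}$ contributes at most $C\delta$, by \eqref{trap}, \eqref{cacc} and $|\varphi_n|\le C|x_n|$. In $\{x_n\ge\delta\}$, the density of $\mu_k$ tends to $\bar\sigma$ and $\p_nv_k\to v_n$, locally uniformly. Letting $k\to\infty$ and then $\delta\to0$ gives \eqref{weak}.

\smallskip

{\it Step 5: The Liouville theorem.}

If $\bar\sigma=1$, an integration by parts in \eqref{weak} gives $\int_{\R^n}v\Delta\varphi\,dx=0$ for even $\varphi$. The same holds for odd $\varphi$ by symmetry. So $v$ is harmonic in $\R^n$, and by \eqref{growth} it is affine. Being even, it does not depend on $x_n$.

If $\bar\sigma=0$, then \eqref{weak} says that $v(x',0)$ is harmonic. By \eqref{growth} it is an affine function $\ell(x')$. The difference $v-\ell$ solves the equation in \eqref{v}, vanishes on $\{x_n=0\}$, and is $o(|x|^{3/2})$ at infinity. The function $\Psi:=|x|^{3/2}+2n\,x_n^{3/2}$ satisfies
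$$\Delta\Psi-\frac{\Psi_n}{x_n}=\frac32\left(n-\frac32\right)|x|^{-1/2}-\frac{3n}2\,x_n^{-1/2}<0\qquad\text{in $\R^n_+$}.$$
By the maximum principle $|v-\ell|\le\delta\Psi$ in $\R^n_+$ for every $\delta>0$, and so $v=\ell$.

In both cases $v$ is an affine function of $x'$, which contradicts \eqref{nontriv}. \qed

\end{document}
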